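\documentclass{amsart}

\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{Lemma}[THM]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Lap}{\Delta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A short construction of adequate couplings on minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Neel coupled Brownian motions on any two stochastically complete minimal surfaces in $\R^3$ so that their distance is dominated by a time-changed two-dimensional Bessel process. The coupling solves a martingale problem with degenerate, discontinuous coefficients. We give a short proof of his existence theorem, for the same operators, which needs no estimates for Green functions or occupation times. We also write down a smooth adequate coupling, which is unique until the particles meet.
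\end{abstract}

\maketitle

\section{Introduction}

Coupled Brownian motion was brought into minimal surface theory by Neel~\cite{Neel}, who used it to prove halfspace-type and Liouville theorems and, in~\cite{NeelGraphs}, the parabolicity of non-planar minimal graphs. These applications rest on Theorem~7 of~\cite{Neel} (we use the numbering of the arXiv version), which asserts that a so-called adequate coupling exists. Its generator is degenerate and discontinuous, so the usual existence theorems do not apply. Related geometric results have since been obtained by analytic methods~\cite{BJP,CM}, but we know of no other proof of the coupling theorem.

The original proof approximates the generator by a two-parameter family of elliptic operators and controls the time that the approximating processes spend near the discontinuity. This takes an $L^q$ bound for Green functions due to Fabes and Stroock~\cite{FS}, Girsanov's theorem, an occupation time estimate for thin slabs, a case analysis in angular coordinates, and a separate mollification near each type of point.

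We estimate nothing about the approximating processes. After one tangent plane is reflected in the plane bisecting the two particles, the optimal coupling becomes a diagonal matrix, and its discontinuity becomes the choice of a single sign. We let this sign range over $[-1,1]$, so that the generator is affine in it and passing to a limit is immediate. We then identify the sign in the limit from one fact: a continuous semi-martingale accumulates no quadratic variation on a level set.

Several of the ingredients are borrowed. The operators, and the remark that Brownian marginals give tightness, are Neel's, and Lemma~\ref{Lemma:Forced} is a coordinate-free form of the computation behind his Lemma~4. The reflection is that of the mirror coupling~\cite{LR}. It also appears, along with the function $\beta$ below, in two-point maximum principles~\cite{ALM,Brendle}. Filling in a discontinuity by convex combinations is Filippov's device~\cite{Filippov}, and the compactness argument is the usual one for relaxed controls~\cite{ENJ}. The use of local time at the discontinuity is familiar from one-dimensional equations~\cite{ES}.

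Section~\ref{Section:Coupled} derives the operators from scratch, and Section~\ref{Section:Existence} proves the theorem. A reader who wants some adequate coupling, and not specifically Neel's, may go directly from Section~\ref{Section:Coupled} to Section~\ref{Section:Smooth}, where a smooth one is given by a formula.

\section{Coupled Brownian motion}\label{Section:Coupled}

\subsection{The optimal coupling at a point}\label{Section:Point}

Let $M$ and $N$ be stochastically complete minimal surfaces immersed in $\R^3$. For $(x,y)\in M\times N$, let $r=|x-y|$ be the distance in $\R^3$, and let $U=\{r>0\}$.

A \emph{correlation} at $(x,y)$ is a bilinear form $c$ on $T_xM\times T_yN$ with $|c(v,w)|\leq|v||w|$. Write $c_{ij}=c(v_i,w_j)$ in orthonormal bases, and set
\[\begin{split}
L_cF&=\tfrac12\Lap_MF+\tfrac12\Lap_NF+\sum_{i,j}c_{ij}\Hess F(v_i,w_j),\\
\Gamma_c(F)&=L_c(F^2)-2FL_cF=|\nabla_MF|^2+|\nabla_NF|^2+2c(\nabla_MF,\nabla_NF)\geq0 .
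\end{split}\]
Under a diffusion generated by $L_c$, both components are Brownian motions. The distance $r_t$ has quadratic variation $\int f\,dt$ and bounded variation part $\int g/(2r_t)\,dt$, where
\[
f=\Gamma_c(r)\quad\text{and}\quad g=2rL_cr .
\]
Domination by a time-changed two-dimensional Bessel process is the condition $f\geq g$, and $c$ is called \emph{optimal} if it maximizes $f-g$.

Let $m$ and $n$ be the unit normals of $M$ at $x$ and of $N$ at $y$. On $U$, let $u=(x-y)/r$, let $Rv=v-2\ip{u}{v}u$ be the reflection in $u^\perp$, and put
\[
\mu=Rm,\quad \nu=Rn,\quad h=\ip{\mu}{n}=\ip{m}{\nu},\quad k=\det(m,n,u)=\det(\mu,n,u).
\]
For $s\in[-1,1]$, define
\begin{equation}\label{Eqn:Cs}
c_s(v,w)=\ip{Rv}{w}-\frac{s}{1+|h|}\ip{v}{\nu}\ip{w}{\mu}.
\end{equation}
This is affine in $s$, continuous on $U$, and smooth where $h\neq0$.

\begin{Lemma}\label{Lemma:Diagonal}
At each point of $U$ there are orthonormal bases in which $c_s$ has the matrix $\diag\big(1,h+s(1-|h|)\big)$, and in which every correlation satisfies
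\begin{align}
\tfrac12(f-g)&=c_{11}-1+h\big(c_{22}+\ip{m}{n}\big)+k^2,\label{Eqn:Minus}\\
\tfrac12(f+g)&=2-c_{11}+c_{22}\ip{m}{n}\quad\text{if $k=0$}.\label{Eqn:Plus}
\end{align}
In particular, each $c_s$ is a correlation.
\end{Lemma}

\emph{Proof:} The planes $RT_xM=\mu^\perp$ and $T_yN=n^\perp$ share a unit vector $e$. If $k=0$, we can and do take $e\perp u$. Let
\[
v_1=Re,\quad v_2=R(e\times\mu),\quad w_1=e,\quad w_2=e\times n .
\]
The forms $\ip{Rv}{w}$ and $\ip{v}{\nu}\ip{w}{\mu}$ have matrices $\diag(1,h)$ and $\diag(0,h^2-1)$, which gives the first claim.

Minimality gives $\Lap_Mr^2=\Lap_Nr^2=4$. Also $\Hess r^2(v_i,w_j)=-2\ip{v_i}{w_j}$, and the two gradients of $r$ are the tangential parts of $u$ and $-u$. Hence
\[\begin{split}
f+g&=L_cr^2=4-2\sum c_{ij}\ip{v_i}{w_j},\\
f&=2-\ip{u}{\mu}^2-\ip{u}{n}^2-2\sum c_{ij}\ip{u}{v_i}\ip{u}{w_j},
\end{split}\]
and so $\frac12(f-g)=c_{11}+hc_{22}-\ip{u}{\mu}^2-\ip{u}{n}^2$. Since $2\ip{u}{\mu}\ip{u}{n}=h-\ip{m}{n}$, the Gram determinant of $\mu,n,u$ is
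\[
k^2=1-\ip{u}{\mu}^2-\ip{u}{n}^2-h\ip{m}{n}.
\]
This proves~\eqref{Eqn:Minus}. If $k=0$, then $v_1=e$ and $v_2=-e\times m$, so $\ip{v}{w}$ has the matrix $\diag(1,-\ip{m}{n})$. This proves~\eqref{Eqn:Plus}. $\Box$

A correlation has $|c_{ii}|\leq1$, and $c_{11}=1$ forces $c_{12}=c_{21}=0$. By~\eqref{Eqn:Minus}, the optimal correlations are therefore the $c_s$ with $sh=|h|$, and the maximum of $f-g$ is
\[
D=2\big(k^2+|h|+h\ip{m}{n}\big)\geq0 .
\]
Let
\[
\Sigma_0=\{h=0\},\quad \Sigma_e=\{h=k=0\},\quad \Sigma_p=\{h\neq0,\ \ip{m}{n}=-\sgn h\}.
\]
Off $\Sigma_0$ the only optimal correlation is $c_{\sgn h}$, which comes from an isometry of the tangent planes. On $\Sigma_0$ there are two optimal isometries, $c_1$ and $c_{-1}$. The maximum $D$ vanishes exactly on $\Sigma_e\cup\Sigma_p$. There $k=0$, so by~\eqref{Eqn:Plus} an optimal correlation $\diag(1,\tau)$ has
\begin{equation}\label{Eqn:Equal}
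f=g=1+\tau\ip{m}{n}.
\end{equation}

Following Neel, we call a coupling \emph{adequate} if it shares the following properties of the optimal isometries. Off $\Sigma_e\cup\Sigma_p$ we have $f>g$. On $\Sigma_p$ we have $f=g=0$. On $\Sigma_e$ we have $f=g>0$, except where the tangent planes are parallel, in which case $f=g\in\{0,2\}$.

For comparison, the angles of~\cite{Neel} correspond to $u=(0,0,1)$, $m=(-\sin\theta,0,\cos\theta)$ and $n=(-\sin\phi\cos\psi,\sin\phi\sin\psi,\cos\phi)$. Thus
\[
h=\cos\psi\sin\theta\sin\phi-\cos\theta\cos\phi\quad\text{and}\quad k=-\sin\theta\sin\phi\sin\psi .
\]
So $\Sigma_0$ and $\Sigma_e$ are the sets given those names there, and $\Sigma_p$ is the set where $\psi=0$ and $\theta=\phi<\pi/4$.

\subsection{The operators and their martingale problem}

On $\Sigma_0$, write $\Gamma_\pm$ for $\Gamma_{c_{\pm1}}$. Call a point of $\Sigma_e$ \emph{free} if some $F\in C^\infty(U)$ vanishes on $\Sigma_e$ and has both $\Gamma_+(F)$ and $\Gamma_-(F)$ positive at that point. Call it \emph{forced} otherwise. We consider the operators $L=L_{\kappa c_\sigma}$, where
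\begin{enumerate}
\item[(i)] $\kappa:U\to[0,1]$ is smooth, with $\kappa=1$ on $\Sigma_e$ and $\kappa<1$ on $\Sigma_0\setminus\Sigma_e$;
\item[(ii)] $\sigma:U\to\{-1,1\}$ is Borel, with $\sigma=\sgn h$ off $\Sigma_0$;
\item[(iii)] $\Gamma_\sigma(h)=0$ at each forced point.
\end{enumerate}
Lemma~\ref{Lemma:Forced} will show that (iii) selects exactly one sign at each forced point, so such $\sigma$ exist.

This class contains every operator $L$ of~\cite{Neel}. The factor $\kappa$ appears there as $1-\hat\epsilon$ or $\sqrt{1-\hat\epsilon^2}$. The free points are those at which the second alternative of Neel's Lemma~4 holds, and (iii) is the convention on $\Sigma_e$ that he adopts in the proof of his Theorem~7. He requires in addition that $\kappa$ make the coupling adequate. One such choice is $\kappa=1-k^2/4$. It equals $1$ on $\Sigma_e\cup\Sigma_p$, and~\eqref{Eqn:Minus} gives
\begin{equation}\label{Eqn:Kappa}
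f-g=D-\tfrac12k^2(1+|h|)\geq D-k^2\geq D/2 .
\end{equation}

Let $\zeta$ be the first hitting time of $\{r=0\}$. A continuous process $Z_t$ in $M\times N$ \emph{solves the martingale problem for $L$ until $\zeta$} if
\[
F(Z_{t\wedge\zeta})-\int_0^{t\wedge\zeta}LF(Z_{t'})\,dt'
\]
is a martingale for each $F\in C_c^\infty(U)$.

Reversing $m$ or $n$ changes the sign of $h$ and exchanges $c_s$ with $c_{-s}$, so these operators make sense on non-orientable surfaces. The orientation covers are again stochastically complete, and a solution on them projects to a solution on $M\times N$. We therefore assume that $M$ and $N$ are oriented.

Apart from the theorems of Prokhorov and Skorokhod, we use two standard results.
\begin{enumerate}
\item[(A)] Consider a second-order operator on a manifold $O$ with smooth coefficients, non-negative definite (possibly degenerate) symbol, and no zeroth-order term. From each starting point, its martingale problem has a unique solution up to the time it leaves every compact subset of $O$. These solutions are strong Markov. (See Section~1.3 of~\cite{Hsu}.)
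\item[(B)] If $\xi$ is a continuous real semi-martingale, then $\int 1_{\{\xi_t=0\}}\,d\langle\xi\rangle_t=0$ almost surely. (This is a case of the occupation times formula, Corollary~VI.1.6 of~\cite{RY}.)
\end{enumerate}
We apply (A) to $L_c$, with $c$ smooth on an open set $O\subset M\times N$. Each component of the solution is then a Brownian motion during its lifetime. If the lifetime is finite, stochastic completeness gives each component a limit in its surface. So the solution runs until it hits $\partial O$, and it runs forever if $O=M\times N$.

\section{Existence of the coupling}\label{Section:Existence}

\subsection{Two computations}

The shape operators $A=dm$ and $B=dn$ are symmetric and trace-free, and $\det B$ is the Gauss curvature $K$ of $N$ at $y$. Put
\[
\alpha=\frac{2\ip{u}{\mu}}{r}=-\frac{2\ip{x-y}{m}}{r^2},\qquad \beta=\frac{2\ip{u}{n}}{r}=\frac{2\ip{x-y}{n}}{r^2}.
\]
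For $v\in T_xM$ and $w\in T_yN$, we have
\begin{equation}\label{Eqn:Derivatives}
\partial_v\beta=\frac{2\ip{v}{\nu}}{r^2},\qquad \partial_vh=\ip{Av+\alpha v}{\nu},\qquad \partial_wh=\ip{Bw+\beta w}{\mu}.
\end{equation}
The first formula is direct. The second follows from it by differentiating $h=\ip{m}{\nu}$, where $\nu=n-\beta(x-y)$. The third follows from the second by exchanging $M$ and $N$, which exchanges $\alpha$ and $\beta$. Note that on $\Sigma_0$ the unit vectors $\nu$ and $\mu$ are tangent to $M$ and $N$, respectively.

\begin{Lemma}\label{Lemma:Chain}
Let $q=\beta^2+K$. At each point of $\Sigma_0$,
\[
\nabla h=0\ \Longrightarrow\ q=0,\qquad \nabla q=0\ \Longrightarrow\ \beta=0,\qquad\text{and}\qquad\nabla\beta\neq0 .
\]
\end{Lemma}

\emph{Proof:} If $\nabla h=0$, then $(B+\beta)\mu=0$ by~\eqref{Eqn:Derivatives}, so $q=\det(B+\beta)=0$. For the other two claims, move $x$ in the direction $\nu$. This leaves $K$ fixed, so $\partial_\nu q=4\beta/r^2$ and $\partial_\nu\beta=2/r^2$. $\Box$

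\begin{Lemma}\label{Lemma:Forced}
At a forced point, exactly one of $\Gamma_+(h)$ and $\Gamma_-(h)$ vanishes.
\end{Lemma}

\emph{Proof:} If neither vanishes, then $F=h$ shows that the point is free. Suppose that both vanish. We show that $F=k$ makes the point free.

On $\Sigma_e$, the unit vector $e=\mu\times n$ is orthogonal to $u$, so $Re=e$. Thus $(e,\nu)$ and $(e,\mu)$ are orthonormal bases of $T_xM$ and $T_yN$, and in them $c_s$ has the matrix $\diag(1,-s)$. Writing $E=(e,e)\in T_xM\times T_yN$, we get
\[
\Gamma_\pm(F)=(\partial_EF)^2+(\partial_\nu F\mp\partial_\mu F)^2 .
\]
Our assumption therefore gives $\partial_\nu h=\partial_\mu h=0$. By~\eqref{Eqn:Derivatives} and minimality,
\[
\ip{Ae}{e}=-\ip{A\nu}{\nu}=\alpha\quad\text{and}\quad\ip{Be}{e}=-\ip{B\mu}{\mu}=\beta .
\]
Now $u$ is stationary in the direction $E$, the vectors $m,n,u$ all lie in $e^\perp$, and $u=\frac r2(\alpha\mu+\beta n)$. Hence
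\[\begin{split}
\partial_Ek&=\det(Ae,n,u)+\det(m,Be,u)\\
&=\alpha\det(e,n,u)+\beta\det(\mu,e,u)=-\frac r2(\alpha^2+\beta^2)=-\frac2r .
\end{split}\]
So both $\Gamma_+(k)$ and $\Gamma_-(k)$ are positive, and $k$ vanishes on $\Sigma_e$. $\Box$

\subsection{Proof of existence}

The following is Theorem~7 of~\cite{Neel}.

\begin{THM}\label{THM:Main}
Let $M$ and $N$ be stochastically complete minimal surfaces, let $(x_0,y_0)\in U$, and let $L$ be any operator satisfying \textup{(i)--(iii)}. Then there is a coupling of Brownian motions started at $x_0$ and $y_0$ which solves the martingale problem for $L$ until $\zeta$. Its law is unique until it first hits $\Sigma_0$. In particular, an adequate coupling exists.
\end{THM}

\emph{Proof:} Since $L$ is smooth on $U\setminus\Sigma_0$, uniqueness follows from (A). The last assertion follows from the first and~\eqref{Eqn:Kappa}. For existence, we construct a solution in which $\sigma(Z_t)$ is replaced by a process $s_t\in[-1,1]$, and then show that $s_t=\sigma(Z_t)$.

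\emph{Step 1: passing to a limit.} Let $\chi:\R\to[-1,1]$ be smooth, zero near $0$, and equal to $\sgn$ outside $(-1,1)$. For $j\geq1$, the field of correlations
\[
c^j=\chi(jr)\,\kappa\,c_{\chi(jh)},
\]
extended by zero to $\{r=0\}$, is smooth on $M\times N$. (The term containing $|h|$ in~\eqref{Eqn:Cs} is switched off near $h=0$.) Let $Z^j$ be the $L_{c^j}$-diffusion started at $(x_0,y_0)$, which exists for all time by (A). Setting $h=0$ off $U$, let
\[
S^j_t=\int_0^t\chi\big(jh(Z^j_{t'})\big)\,dt' .
\]
The two components of $Z^j$ have laws that do not depend on $j$, and $S^j$ is $1$-Lipschitz. So the pairs $(Z^j,S^j)$ are tight. Passing to a subsequence and using Skorokhod's representation, we may assume that they converge almost surely, locally uniformly in time, to a pair $(Z,S)$. The components of $Z$ are Brownian motions, and $S$ is $1$-Lipschitz. Let $s_t\in[-1,1]$ be the left derivative of $S$ where it exists, and $0$ elsewhere.

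If $Z_t\in U\setminus\Sigma_0$, then for all large $j$ we have $\chi(jh(Z^j))=\sigma(Z_t)$ on a fixed interval around $t$. Hence $s_t=\sigma(Z_t)$ at all such times $t>0$.

Let $F\in C_c^\infty(U)$. By~\eqref{Eqn:Cs}, we can write $L_{\kappa c_s}F=F_0+sF_1$, with $F_0$ and $F_1$ continuous and compactly supported in $U$. Once $\chi(jr)=1$ on the support of $F$, the process
\[
F(Z^j_t)-\int_0^tF_0(Z^j_{t'})\,dt'-\int_0^tF_1(Z^j_{t'})\,dS^j_{t'}
\]
is a martingale. For each $t$ this is a bounded, continuous function of $(Z^j,S^j)$, because $S^j$ is $1$-Lipschitz. The martingale property therefore passes to the limit, and
\begin{equation}\label{Eqn:Relaxed}
F(Z_t)-\int_0^t\big(F_0+s_{t'}F_1\big)(Z_{t'})\,dt'
\end{equation}
is a martingale in the filtration of $(Z,S)$.

\emph{Step 2: identifying the sign on $\Sigma_0$.} Write $\Gamma_t$ for $\Gamma_{\kappa c_{s_t}}$ evaluated at $Z_t$. Apply~\eqref{Eqn:Relaxed} to $F$ and $F^2$, and localize. This shows that, for every $F\in C^\infty(U)$, the process $F(Z_t)$ is a semi-martingale on $[0,\zeta)$ with quadratic variation $\int\Gamma_t(F)\,dt$. By (B), almost surely,
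\begin{equation}\label{Eqn:Level}
F(Z_t)=0\ \Longrightarrow\ \Gamma_t(F)=0\qquad\text{for almost every $t<\zeta$.}
\end{equation}
We use this for countably many $F$, and discard the exceptional paths and times.

Suppose that $Z_t\in\Sigma_0\setminus\Sigma_e$. Here $\kappa<1$ and $\Gamma_t(F)\geq(1-\kappa)|\nabla F|^2$, so~\eqref{Eqn:Level} says that $F=0$ implies $\nabla F=0$ at $Z_t$. Take $F=h$, $q$ and $\beta$ in turn. With Lemma~\ref{Lemma:Chain}, we get
\[
h=0\ \Rightarrow\ \nabla h=0\ \Rightarrow\ q=0\ \Rightarrow\ \nabla q=0\ \Rightarrow\ \beta=0\ \Rightarrow\ \nabla\beta=0,
\]
which contradicts the last claim of that lemma. So this case does not occur.

Suppose that $Z_t\in\Sigma_e$. Here $\kappa=1$, so
\[
\Gamma_t=\frac{1+s_t}{2}\,\Gamma_++\frac{1-s_t}{2}\,\Gamma_- .
\]
A function $F$ which shows one point to be free does the same for all nearby points of $\Sigma_e$, so countably many such functions account for all free points. By~\eqref{Eqn:Level} for these functions, $Z_t$ is not free. Thus it is forced, and Lemma~\ref{Lemma:Forced} and (iii) give $\Gamma_{\sigma}(h)=0<\Gamma_{-\sigma}(h)$. Since $\Gamma_t(h)=0$ by~\eqref{Eqn:Level}, we conclude that $s_t=\sigma(Z_t)$.

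We have shown that, almost surely, $s_t=\sigma(Z_t)$ for almost every $t<\zeta$. Stopping~\eqref{Eqn:Relaxed} at $\zeta$, we see that $Z$ solves the martingale problem for $L$. $\Box$

Condition (iii) cannot be dropped. Let $M$ and $N$ be horizontal planes at distance $d>0$, let $\rho$ be the horizontal distance between the particles, and take $\kappa=1$. Then $\Sigma_0=\Sigma_e=\{\rho=d\}$. The optimal coupling is synchronous for $\rho<d$ and is the planar mirror coupling for $\rho>d$. If the mirror coupling were also used on $\Sigma_0$, a solution started there would make $\rho_t$ a local martingale with $d\langle\rho\rangle_t=4\cdot1_{\{\rho_t\geq d\}}\,dt$. Such a process cannot fall below its initial value $d$, so it is constant, which contradicts the formula for its quadratic variation.

\section{A smooth adequate coupling}\label{Section:Smooth}

Theorem~\ref{THM:Main} says nothing about uniqueness after the process reaches $\Sigma_0$, and in~\cite{NeelGraphs} Neel has to allow for a coupling which is not Markov. If one does not insist on the operators $L$, Lemma~\ref{Lemma:Diagonal} removes the discontinuity altogether. The point is that $\diag(1,-\ip{m}{n})$ gives $f-g=2k^2$ whatever the sign of $h$.

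\begin{THM}\label{THM:Smooth}
Let $M$ and $N$ be stochastically complete minimal surfaces. There is a smooth field of correlations $c$ on $U$ such that, from each point of $U$, the martingale problem for $L_c$ has a unique solution until $\zeta$. This solution is an adequate, strong Markov coupling, and it is optimal wherever $|h|\geq1/2$.
\end{THM}

\emph{Proof:} Let $\lambda:\R\to[0,1]$ be smooth and even, vanishing to infinite order at $0$, positive elsewhere, and equal to $1$ outside $(-1/2,1/2)$. Then
\[
\tau=\lambda(h)\sgn h-(1-\lambda(h))\ip{m}{n}
\]
is a smooth function from $U$ to $[-1,1]$. Define
\[
c(v,w)=\ip{Rv}{w}-\frac{\tau-h}{1-h^2}\ip{v}{\nu}\ip{w}{\mu}\qquad\text{for $|h|<1$.}
\]
This equals $c_{\sgn h}$ for $|h|\geq1/2$, so it extends smoothly to $U$. It does not depend on the signs of $m$ and $n$. In the bases of Lemma~\ref{Lemma:Diagonal} its matrix is $\diag(1,\tau)$, so it is a correlation, and~\eqref{Eqn:Minus} gives
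\[
f-g=2k^2+2\lambda(h)\big(|h|+h\ip{m}{n}\big).
\]
This is non-negative and vanishes exactly on $\Sigma_e\cup\Sigma_p$. On that set $\tau=-\ip{m}{n}$, so~\eqref{Eqn:Equal} gives $f=g=1-\ip{m}{n}^2$. This value is zero where the tangent planes are parallel and positive elsewhere, so the coupling is adequate. The remaining assertions are (A) with $O=U$. $\Box$

\begin{thebibliography}{99}

\bibitem{ALM}
B.~Andrews, M.~Langford, and J.~McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 23--32.

\bibitem{BJP}
G.~P. Bessa, L.~P. Jorge, and L.~Pessoa, \emph{Stochastic half-space theorems for minimal surfaces and $H$-surfaces of $\R^3$}, arXiv:2104.01675.

\bibitem{Brendle}
S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem{CM}
T.~H. Colding and W.~P. Minicozzi~II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

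\bibitem{ENJ}
N.~El~Karoui, D.~H. Nguyen, and M.~Jeanblanc-Picqu\'e, \emph{Compactification methods in the control of degenerate diffusions: existence of an optimal control}, Stochastics \textbf{20} (1987), 169--219.

\bibitem{ES}
H.~J. Engelbert and W.~Schmidt, \emph{On solutions of one-dimensional stochastic differential equations without drift}, Z. Wahrsch. Verw. Gebiete \textbf{68} (1985), 287--314.

\bibitem{FS}
E.~B. Fabes and D.~W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. \textbf{51} (1984), 997--1016.

\bibitem{Filippov}
A.~F. Filippov, \emph{Differential equations with discontinuous righthand sides}, Kluwer, Dordrecht, 1988.

\bibitem{Hsu}
E.~P. Hsu, \emph{Stochastic analysis on manifolds}, Graduate Studies in Mathematics, vol.~38, American Mathematical Society, Providence, RI, 2002.

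\bibitem{LR}
T.~Lindvall and L.~C.~G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{Neel}
R.~W. Neel, \emph{A martingale approach to minimal surfaces}, J. Funct. Anal. \textbf{256} (2009), 2440--2472; arXiv:0805.0556.

\bibitem{NeelGraphs}
R.~W. Neel, \emph{Brownian motion and the parabolicity of minimal graphs}, arXiv:0810.0669.

\bibitem{RY}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third ed., Springer, Berlin, 1999.

\end{thebibliography}

\end{document}
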